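\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\msE}{\mathscr{E}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
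\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\mr}{\mathrm}
\newcommand{\Op}{\mathrm{Op}_P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eul}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{A global Torelli theorem for opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periods of $G$-opers on pointed Riemann surfaces, where $G$ is a simple algebraic group of adjoint type. The holomorphic differentials with values in a representation of $G$ span a subspace of the parabolic cohomology of the monodromy. For $\PSL_2$-opers with real monodromy, this subspace is the Hodge filtration of the Eichler--Shimura isomorphism. We prove that the monodromy and these subspaces determine both the Riemann surface and the oper. No condition is imposed on the monodromy, and for $\PSL_2$ any infinite set of weights suffices. In particular, the Torelli conjecture of Y. Wakabayashi is true. We deduce this from an analogue of the Lefschetz $(1,1)$-theorem: a topological correspondence between two opers preserves these subspaces if and only if it is homologous to an integral combination of Hecke correspondences.
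\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Subject of the paper}

This paper is about recovering a Riemann surface, together with an oper on it, from monodromy and periods.

Let $\msX:=(X,D)$ consist of a compact Riemann surface $X$ of genus $g$ and a set $D\subseteq X$ of $r\geq 0$ marked points, with $2g-2+r>0$. Put $X^*:=X\setminus D$, $\Gamma:=\pi_1(X^*)$ and $\Omega:=\Omega_X(D)$. Let $G$ be a simple complex algebraic group of adjoint type, with Lie algebra $\mfg$. Following \cite{Wak}, we write $\Op(\msX,G)$ for the space of $G$-opers on $X$ with logarithmic poles and nilpotent residues along $D$. For $G=\PSL_2$, these are the projective structures on $X^*$ with a parabolic cusp at each marked point.

An oper $\msE\in\Op(\msX,G)$ and a representation $W$ of $G$ give a flat vector bundle $\mcW$ on $\msX$. Its parabolic cohomology $H^1_P(\msE,W)$ depends only on the monodromy map $\mu:\Gamma\to G$. The complex structure enters through the subspace
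\begin{equation}\label{E:F}
F(\msE,W):=\mr{Image}\bigl(H^0(X,\Omega_X\otimes\mcW)\longrightarrow H^1_P(\msE,W)\bigr).
\end{equation}
When $G=\PSL_2$ and $W=V_{2j}:=\mr{Sym}^{2j}\mbC^2$, this is the space of period classes of the cusp forms $H^0(X,\Omega^{\otimes(j+1)}(-D))$. For the oper given by the Fuchsian uniformization, the theorem of Eichler \cite{Eic} and Shimura \cite{Shi} states that
\begin{equation}\label{E:ES}
H^1_P(\msE,V_{2j})=F(\msE,V_{2j})\oplus\overline{F(\msE,V_{2j})}.
\end{equation}
Building on the work of Faltings \cite{Fal} for $j=1$, Wakabayashi proved \eqref{E:ES} for every $\PSL_2$-oper with real monodromy, and showed that it is a polarized real Hodge structure (cf.\ \cite[Theorem B]{Wak}).

He also posed two conjectures. The first concerns the transversality of $\Op(\msX,G)$ to the real representations, and is related to the analytic Langlands correspondence of \cite{EFK}. For $\mr{SL}_n$ and $r=0$ it has been proved by Dimakis and Wentworth \cite{DW}, and we do not discuss it here. Our subject is the second one, \cite[Conjecture 6.10]{Wak}, which predicts a global Torelli theorem: \emph{a real monodromy map $\mu$ and the Hodge structures \eqref{E:ES} for all $j\geq1$ should determine the pair $(\msX,\msE)$.}

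The monodromy alone is far from sufficient. For $r=0$, the Riemann surfaces carrying a projective structure with the same monodromy as a given one are dense in the moduli space (cf.\ \cite{BG}). The closest earlier results known to us are the classical Torelli theorem, which is the excluded case $j=0$, and the injectivity of the universal period map of Nag and Sullivan \cite{NS}. Neither applies here. For $j\geq1$ there is in general no lattice in $H^1_P$, hence no Jacobian, and $\mu$ need not be discrete or injective.

\subsection{Statement of results}

We prove the conjecture for every $G$ and without the reality assumption. The \emph{height} of an irreducible representation of $G$ is the largest eigenvalue on it of $\check\rho$, the half-sum of the positive coroots. For $j\geq1$, let
\[
W^{(j)}\subseteq\mfg^{\otimes j}
\]
be the sum of all irreducible subrepresentations of height at least $j$. If $G=\PSL_2$, then $W^{(j)}=V_{2j}$.

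\begin{intthm}[cf.\ Theorem \ref{T:torelli}]\label{ThA}
Let $\msE_i\in\Op(\msX_i,G)$ for $i=1,2$, and let $m:X_1^*\to X_2^*$ be an orientation-preserving homeomorphism which identifies the two monodromy maps. Suppose that
\[
m_*F(\msE_1,W^{(j)})=F(\msE_2,W^{(j)})\quad\text{for infinitely many }j.
\]
Then there is an isomorphism $\phi:(\msX_1,\msE_1)\to(\msX_2,\msE_2)$ such that $m_*=\pm\phi_*$ on $H^1_P(\msE_1,W)$ for every $W$. If the monodromy map is injective, then $\phi$ is isotopic to $m$.
\end{intthm}

The hypothesis holds, for instance, if the subspaces \eqref{E:F} agree for all but finitely many irreducible representations. For $G=\PSL_2$, the theorem says that two non-isomorphic projective surfaces with the same monodromy have different period subspaces in \emph{every} sufficiently large weight. Wakabayashi's conjecture follows (cf.\ Corollary \ref{C:conj}).

\begin{rema}
The last assertion of Theorem \ref{ThA} can fail if the monodromy is not injective, and it can also fail if only the weight $j=1$ is used (cf.\ Remarks \ref{R:schottky} and \ref{R:torus}). Our proof gives no bound for the first weight which separates two given opers.
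\end{rema}

Theorem \ref{ThA} is a consequence of a statement about correspondences. Roughly, a \emph{topological correspondence} from $\msE_1$ to $\msE_2$ is an oriented surface $\Sigma$ with proper maps $p_i:\Sigma\to X_i^*$ and an isomorphism between the two pulled-back flat $G$-bundles. It acts on parabolic cohomology. It is a \emph{Hecke correspondence} if $\Sigma$ is a Riemann surface, the $p_i$ are finite unramified holomorphic coverings, and the isomorphism is one of opers. The precise definitions, including that of homology, are in \S\,\ref{SS:corr}. The surfaces $\msX_1$ and $\msX_2$ may now have different topological types.

\begin{intthm}[cf.\ Theorem \ref{T:lefschetz}]\label{ThB}
For a topological correspondence $S$ from $\msE_1$ to $\msE_2$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $S_*F(\msE_1,W^{(j)})\subseteq F(\msE_2,W^{(j)})$ for infinitely many $j$;
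\item[(b)] $S_*F(\msE_1,W)\subseteq F(\msE_2,W)$ for every representation $W$;
\item[(c)] $S$ is homologous to a $\mbZ$-linear combination of Hecke correspondences.
\end{itemize}
The combination in \textup{(c)} is unique.
\end{intthm}

It follows that the subspaces \eqref{E:F} also detect arithmeticity (cf.\ Corollary \ref{C:arith}).

\subsection{Organization of the paper}

In \S\,\ref{S:corr}, we interpret a correspondence as a $2$-cycle $S$ in an infinite covering $Y$ of $X_1^*\times X_2^*$. Condition (a) then becomes the vanishing of the integrals over $S$ of high powers of certain holomorphic functions on $Y$.

In \S\,\ref{S:moments}, we prove in any dimension that such a cycle can be pushed into the region where these functions are arbitrarily small (cf.\ Theorem \ref{T:descent}). A critical point stopping the gradient flow would give a nonzero leading term in the Laplace asymptotics of the integrals. The principle that critical points obstruct the vanishing of all moments comes from Duistermaat and van der Kallen \cite{DK}, and the use of descending discs from Andreotti and Frankel \cite{AF} and Pham \cite{Pha}. Those arguments need a proper or an algebraic function, whereas $Y$ has infinitely many sheets. We recover compactness by an o-minimal dimension count, in the spirit of \cite{KOS}, and at the cusps by Struwe's monotonicity trick \cite{Str}.

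In \S\,\ref{S:alg}, we show that the deformed cycles have a limit which is a finite sum of Hecke correspondences. In \S\,\ref{S:proofs}, we compute an intersection form and prove Theorems \ref{ThA} and \ref{ThB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Opers and their correspondences}\label{S:corr}

This section collects the facts on opers that we need, defines correspondences, and expresses their action on the subspaces \eqref{E:F} by period integrals.

\subsection{$G$-opers}

Fix a Borel subgroup $B\subseteq G$ and a principal $\mathfrak{sl}_2$-triple $\{q_{-1},2\check\rho,q_1\}$ with $\check\rho,q_1\in\mr{Lie}(B)$. Let $\mfn$ be the nilradical of $\mr{Lie}(B)$ and $\kappa$ the Killing form. Representations of $G$ are algebraic and finite-dimensional, and $W_k$ denotes the $k$-eigenspace of $\check\rho$ on $W$.

An oper $\msE\in\Op(\msX,G)$ is a $G$-bundle on $X$ with a logarithmic connection $\nabla$ and a $B$-reduction. We use the following standard properties (cf.\ \cite{BD}, \cite[\S\S\,4.1--4.4]{Wak}).
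\begin{itemize}
\item[(O1)] The bundle $\mcW$ associated to $W$ has nilpotent residues. It has a decreasing filtration with $\nabla\mcW^k\subseteq\Omega\otimes\mcW^{k-1}$ and $\mcW^k/\mcW^{k+1}=\Omega^{\otimes k}\otimes W_k$, and $\nabla$ acts by $q_{-1}$ on the graded pieces. The monodromy around a marked point is regular unipotent, so it has infinite order.
\item[(O2)] In a local flat trivialization on $X^*$, the $B$-reduction is a holomorphic immersion into $G/B$.
\item[(O3)] In a local coordinate $z$, the oper has a unique normal form $d+(q_{-1}+\sum_{k\geq1}v_k)\,dz$, where $v_k$ takes values in $\mfg_k\cap\ker\mr{ad}(q_1)$. Under changes of coordinate, $v_1$ transforms as a projective connection, and $v_k$ for $k\geq2$ as a $(k+1)$-differential. Thus $\msE$ is determined by its restriction to $X^*$, and it induces a projective structure on $X^*$ which is preserved by local isomorphisms of opers. At each marked point there is a local coordinate $x$ such that $\log x$ is a projective coordinate.
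\end{itemize}

Let $\mcN$ be the subbundle of the adjoint bundle defined by $\mfn$. The eigenvalues of $\check\rho$ on $\mfn^{\otimes j}$ are at least $j$, so
\begin{equation}\label{E:Nj}
\mcN^{\otimes j}\subseteq\mcW^{(j)}.
\end{equation}
A representation and its dual have the same height. Hence $\kappa^{\otimes j}$ identifies $W^{(j)}$ with its dual.

\begin{lemma}\label{L:N}
\textup{(i)} For any line bundle $L$ on $X$, the bundle $\mcN^{\otimes k}\otimes L$ is globally generated for all large $k$.

\textup{(ii)} In a flat trivialization over a disc in $X^*$, the fibers of $\mcN$ span $\mfg$.
\end{lemma}

\begin{proof}
By (O1), $\mcN^{\otimes k}\otimes L$ is a successive extension of line bundles of degree at least $k\deg\Omega+\deg L$. For large $k$, its twist by $\mathcal O_X(-x)$ therefore has no $H^1$ for any $x\in X$. This proves (i). The span in (ii) defines a $\nabla$-stable subbundle containing $\mcN$. Since $\mr{ad}(q_{-1}):\mfg_k\to\mfg_{k-1}$ is surjective for $k\leq1$, this subbundle contains every step of the filtration.
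\end{proof}

\subsection{Parabolic cohomology}\label{SS:par}

We equip $X^*$ with its complete hyperbolic metric. Each puncture has a neighborhood isometric to $\{\IM\tau>R\}/\mbZ$, and we call $\tau$ a \emph{cusp coordinate}. Since the residues are nilpotent, we have the following estimate:
\begin{equation}\label{E:decay}
\parbox{0.82\textwidth}{a holomorphic section of $\mcW$ which vanishes at a marked point is $O(e^{-\IM\tau})$ in a flat frame, as long as $\RE\tau$ is bounded.}
\end{equation}

The parabolic cohomology $H^1_P(\msE,W)$ is the image of $H^1_c(X^*,\mcW)\to H^1(X^*,\mcW)$, with coefficients in the local system of flat sections. It is Poincar\'e dual to $H^1_P(\msE,W^\vee)$.

Near a marked point, $\mcW$ has a frame in which $\nabla=d+A\,dx/x$ with $A$ constant and nilpotent. As $k+A$ is invertible for $k\geq1$, every $\alpha\in H^0(X,\Omega_X\otimes\mcW)$ equals $\nabla\xi$ there, where $\xi$ is holomorphic and vanishes at the point. Subtracting from $\alpha$ the derivative of a cutoff of $\xi$, we obtain a form with compact support. Thus \eqref{E:F} is well defined.

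Suppose that $G=\PSL_2$ and $W=V_{2j}$. By (O1), $\nabla$ induces an isomorphism of sheaves $\mcW^{-j+1}(-D)\to\Omega_X\otimes(\mcW/\mcW^j)$. Hence $F(\msE,V_{2j})$ is the image of
\[
H^0(X,\Omega_X\otimes\mcW^j)=H^0(X,\Omega^{\otimes(j+1)}(-D)).
\]
For real monodromy, it is therefore the $(1,0)$-part of the Hodge structure of \cite[Theorem B]{Wak}.

\subsection{Correspondences}\label{SS:corr}

Let $\msE_i\in\Op(\msX_i,G)$ for $i=1,2$, and put $M:=X_1^*\times X_2^*$. Let $\mcI$ be the set of triples $(z,w,h)$, where $(z,w)\in M$ and $h$ is an isomorphism of $G$-torsors from the fiber of $\msE_1$ at $z$ to that of $\msE_2$ at $w$. Parallel transport extends such an $h$ over any bidisc around $(z,w)$. We call the resulting subset of $\mcI$ a \emph{sheet}, and we take the sheets as a basis of the topology. Then
\[
\pi=(p_1,p_2):\mcI\longrightarrow M
\]
is a covering map, and $\mcI$ is a complex surface with uncountably many components.

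\begin{defi}\label{D:corr}
A {\bf topological correspondence} from $\msE_1$ to $\msE_2$ is a finite $\mbZ$-linear combination of smooth maps $\Sigma\to\mcI$ of the following kind. The surface $\Sigma$ is the complement of a finite set in a closed oriented surface. Each end of $\Sigma$ has an oriented parametrization by $\{\IM\tau>R\}/\mbZ$ in which $p_1$ and $p_2$ are given, in cusp coordinates, by
\begin{equation}\label{E:end}
\tau_1=k_1\tau+c_1,\qquad \tau_2=k_2\tau+c_2\qquad(k_i\in\mbZ_{>0},\ c_i\in\mbR).
\end{equation}

A {\bf Hecke correspondence} is a connected smooth complex curve $C\subseteq\mcI$ such that $p_1$ and $p_2$ are finite unramified coverings on $C$, and $h$ preserves the $B$-reductions along $C$.
\end{defi}

A Hecke correspondence satisfies \eqref{E:end}, because its projections are local isometries.

A locally finite $2$-cycle in $\mcI$ is called \emph{proper} if its support is proper over $M$. Topological correspondences are proper. A \emph{test cycle} is a locally finite $2$-cycle with complex coefficients which lies over a compact subset of $M$. Two proper cycles are {\bf homologous} if they have the same intersection number with every test cycle. By Poincar\'e duality, this means that they give the same integral to every closed $2$-form supported over a compact subset of $M$. If there are no marked points, it means equality in $H_2(\mcI,\mbC)$.

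Let $\alpha$ and $\beta$ be closed $1$-forms with values in $\mcW_1$ and $\mcW_2^\vee$, respectively. They define a closed $2$-form $\langle\alpha,\beta\rangle:=\langle h\,p_1^*\alpha\wedge p_2^*\beta\rangle$ on $\mcI$. If they have compact support and $S$ is a topological correspondence, then Stokes' theorem shows that $\int_S\langle\alpha,\beta\rangle$ depends only on their parabolic classes. We define $S_*:H^1_P(\msE_1,W)\to H^1_P(\msE_2,W)$ by
\begin{equation}\label{E:action}
S_*[\alpha]\cup[\beta]=\int_S\langle\alpha,\beta\rangle.
\end{equation}
Homologous correspondences induce the same map.

\begin{lemma}\label{L:periods}
\textup{(i)} If $S_*F(\msE_1,W)\subseteq F(\msE_2,W)$, then $\int_S\langle\alpha,\beta\rangle=0$ for all $\alpha\in H^0(X_1,\Omega_{X_1}\otimes\mcW_1)$ and $\beta\in H^0(X_2,\Omega_{X_2}\otimes\mcW_2^\vee)$.

\textup{(ii)} A Hecke correspondence maps $F(\msE_1,W)$ into $F(\msE_2,W)$ for every $W$.
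\end{lemma}

\begin{proof}
(i) The ends of $S$ are holomorphic curves, so the integrand vanishes on them. Replace $\alpha$ and $\beta$ by the compactly supported forms of \S\,\ref{SS:par}. This changes the integral over a truncation of $S$ by boundary terms, which tend to zero by \eqref{E:decay}. Hence \eqref{E:action} holds for the holomorphic forms $\alpha$ and $\beta$. Applied to the identity correspondence of $\msE_2$, this shows that $F(\msE_2,W)$ is orthogonal to $F(\msE_2,W^\vee)$. Applied to $S$, it then gives the assertion.

(ii) Let $\overline C$ be the smooth compactification of the correspondence. The bundles $p_1^*\mcW_1$ and $p_2^*\mcW_2$ on $\overline C$ have nilpotent residues. By the uniqueness of Deligne's canonical extension \cite[II.5]{Del}, $h$ extends to an isomorphism between them. The map $C_*$ is induced by pull-back along $p_1$ and trace along $p_2$, and both preserve holomorphic $1$-forms.
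\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles with vanishing moments}\label{S:moments}

This section does not involve opers. We consider a multivalued holomorphic map whose branches span a finite-dimensional space. We show that a cycle on which its high moments vanish can be deformed towards its zero set.

\subsection{The descent theorem}\label{SS:setting}

We fix the following data:
\begin{itemize}
\item a connected complex manifold $M$ of dimension $n\geq1$ and a covering map $\pi:Y\to M$ with countable fibers, where $Y$ may be disconnected;
\item a holomorphic line bundle $L$ on $M$ and sections $\bfa=(a_0,\dots,a_N)$ without common zero, which define an injective immersion $M\to\mbP^N$;
\item a finite tuple $\bfs$ of holomorphic sections of $\pi^*L^{-1}$;
\item a proper holomorphic map $\bfb:M\to\mbC^{N'}$ whose first component is $1$. If $M$ is compact, one takes $\bfb=1$.
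\end{itemize}
Then $\bff:=\bfa\otimes\bfs$ is a tuple of holomorphic functions on $Y$. Its restrictions to the sheets over a small ball in $M$ are called its \emph{branches}. We assume:
\begin{itemize}
\item[(H1)] There is an integer $d$ such that the branches over any sufficiently small ball span a vector space of dimension at most $d$.
\item[(H2)] No branch vanishes identically, and branches on different sheets are not constant multiples of each other.
\end{itemize}
Using standard Hermitian norms, put
\[
Z:=\{\bff=0\},\qquad u:=\log\|\bfb\|\geq0,\qquad \psi:=\log\|\bff\|+\tfrac12u,\qquad Y_t:=\{\psi<t\},
\]
where $t\in\mbR\cup\{\infty\}$. Each $Y_t$ is an open neighborhood of $Z$.

Chains are smooth singular chains with integer coefficients, and $|S|$ denotes the support of $S$. A locally finite $n$-cycle $S$ in $Y$ is \emph{admissible} if it satisfies two conditions. First, all but finitely many of its simplices pull back every holomorphic $n$-form to zero. Second, $\|\bff\|\,\|\bfb\|$ tends to $0$ at infinity on $|S|$.

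Two cycles are \emph{equivalent in} an open set $O$ if their difference is the boundary of a finite chain in $O$. Equivalence preserves admissibility and the integrals of holomorphic $n$-forms.

We say that an admissible cycle $S$ has {\bf vanishing moments} if there is a set $\Theta$ of holomorphic $n$-forms on $Y$, with no common zero outside $Z$, such that the following holds for infinitely many $j$:
\begin{equation}\label{E:moments}
\int_SP(\bff)\,Q(\bfb)\,\theta=0
\end{equation}
for all $\theta\in\Theta$ and all homogeneous polynomials $P$, $Q$ of degree $j$.

\begin{thm}\label{T:descent}
Let $S$ be an admissible cycle with vanishing moments, and suppose that $|S|\subseteq Y_{t_0}$, where $t_0\in\mbR\cup\{\infty\}$. Then, for every $t\in\mbR$, the cycle $S$ is equivalent in $Y_{t_0}$ to a cycle supported in $Y_t$.
\end{thm}

\subsection{Generic weight functions}

Put $k:=2d+3$. Embed $\mbP^N$ in a Euclidean space, and let $\mcH$ be the space of restrictions of the real polynomials of degree at most $2k-1$. We regard its elements also as functions on $M$ and on $Y$. Their $1$-jets can be prescribed arbitrarily at any $k$ distinct points of $M$. For $\eta\in[0,1]$ and $\chi\in\mcH$, put
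\[
\psi_{\eta,\chi}:=\log\|\bff\|+\eta u+\chi.
\]
Fix a complete Riemannian metric on $M$ and pull it back to $Y$. The first part of the next lemma is our substitute for properness.

\begin{lemma}\label{L:generic}
Almost every $\chi\in\mcH$ has the following two properties.
\begin{itemize}
\item[(i)] For each $\eta\in[0,1]$ and each compact set $K\subseteq M$, there is $\delta>0$ such that any path $\gamma$ in $Y\setminus Z$ which starts over $K$ and satisfies $\int_\gamma\|d\psi_{\eta,\chi}\|\,ds\leq\delta$ stays within distance $1$ of its initial point.
\item[(ii)] For almost every $\eta$, each critical point $y\in Y\setminus Z$ of $\psi_{\eta,\chi}$ is nondegenerate, and no other point $y'$ of its fiber satisfies $\bff(y')\in S^1\cdot\bff(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cover $M$ by countably many coordinate balls $U$, each relatively compact in a ball as in (H1). Let $\mathcal V_U$ be the span of the branches over $U$. Let $\mathcal A_U\subseteq(T^*U)^k\times\mbR^{k-1}$ be the set of all points
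\[
\Bigl(\bigl(x_i,\,d\ell(x_i)\bigr)_{1\leq i\leq k},\ \bigl(\ell(x_i)-\ell(x_1)\bigr)_{2\leq i\leq k}\Bigr),\qquad \ell=\log\|v\|+\eta u,
\]
where $v\in\mathcal V_U$, $\eta\in[0,1]$, and the $x_i\in U$ satisfy $v(x_i)\neq0$. This set is definable in the o-minimal structure $\mbR_{\mr{an},\exp}$, and its dimension is at most $2nk+2d+1$. The closure of a definable set has the same dimension and is a finite union of $C^1$ submanifolds (cf.\ \cite[\S\,4]{DM}). The ambient dimension is $4nk+k-1$, so $\overline{\mathcal A_U}$ has codimension at least $2nk+1$.

Let $U^{(k)}$ be the space of $k$-tuples of distinct points of $U$. The map
\[
\mr{ev}(\chi,x):=\Bigl(\bigl(x_i,\,-d\chi(x_i)\bigr)_i,\ \bigl(\chi(x_1)-\chi(x_i)\bigr)_{i\geq2}\Bigr)
\]
is a submersion on $\mcH\times U^{(k)}$. As $\dim U^{(k)}=2nk$, the set $\mr{ev}^{-1}(\overline{\mathcal A_U})$ has dimension less than $\dim\mcH$. Hence almost every $\chi$ satisfies
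\begin{equation}\label{E:avoid}
\mr{ev}(\chi,x)\notin\overline{\mathcal A_U}\quad\text{for all }U\text{ and all }x\in U^{(k)}.
\end{equation}

Suppose that (i) fails for such a $\chi$ and for some $\eta$ and $K$. Then there are paths $\gamma_\nu$ starting over $K$, with $\delta_\nu:=\int_{\gamma_\nu}\|d\psi_{\eta,\chi}\|\,ds\to0$, which travel a distance greater than $1$. We may assume that the projections of their initial points converge. Choose $U$ and $0<\epsilon\leq1$ such that $U$ contains the closed $2\epsilon$-ball around the limit. Stop $\gamma_\nu$ when its projection first reaches distance $\epsilon$ from its starting point. For large $\nu$, it then lies in one sheet over $U$.

For $1\leq i\leq k$, consider the part of $\gamma_\nu$ whose distance from the starting point is between $(2i-1)\epsilon/2k$ and $2i\epsilon/2k$. It has length at least $\epsilon/2k$. It therefore contains a point, lying over some $x_{\nu,i}\in U$, at which $\|d\psi_{\eta,\chi}\|\leq2k\delta_\nu/\epsilon$. The $x_{\nu,i}$ have mutual distances at least $\epsilon/2k$, and the values of $\psi_{\eta,\chi}$ at the chosen points differ by at most $\delta_\nu$. A subsequence of $(x_{\nu,i})_i$ converges to some $x\in U^{(k)}$, and the corresponding points of $\mathcal A_U$ converge to $\mr{ev}(\chi,x)$. This contradicts \eqref{E:avoid}.

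(ii) Let $v,v'$ be branches on different sheets. The condition $v'\in S^1\cdot v$ is given by the real-analytic equations $v\wedge v'=0$ and $\|v\|^2=\|v'\|^2$. If it held identically, then $v'/v$ would be holomorphic of modulus one, hence constant, contrary to (H2). So the set $Y'$ of points $y\in Y\setminus Z$ admitting a point $y'$ as in (ii) has measure zero.

For fixed $\eta$, the pairs $(y,\chi)$ with $d\psi_{\eta,\chi}(y)=0$ form an affine bundle over $Y\setminus Z$, whose total space has dimension $\dim\mcH$. The part over $Y'$ has measure zero, and so does its image in $\mcH$. The degenerate critical points correspond to the critical points of the projection to $\mcH$, whose image has measure zero by Sard's theorem. The set of bad pairs $(\eta,\chi)$ is $\sigma$-compact, so Fubini's theorem completes the proof.
\end{proof}

\subsection{Contribution of a critical point}

\begin{lemma}\label{L:peak}
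Let $\chi\in\mcH$ be sufficiently small. For each $y\in Y\setminus Z$, there are linear forms $P$ and $Q$ such that
\[
|P(\bff)|\leq e^{\chi}\|\bff\|,\qquad|Q(\bfb)|\leq\|\bfb\|
\]
on $Y$, with equality at $y$. The first inequality is strict at a point $y'\notin Z$ unless $\pi(y')=\pi(y)$ and $\bff(y')\in\mbC\cdot\bff(y)$.
\end{lemma}

\begin{proof}
For small $\chi$, the homogeneous function $e^{2\chi}\|\xi\|^2$ on $\mbC^{N+1}\setminus\{0\}$ has positive definite real Hessian. Thus $e^\chi\|\xi\|$ is a strictly convex complex norm. There is then a linear form $P_1$ with $|P_1(\xi)|\leq e^\chi\|\xi\|$, where equality holds exactly on the line through $\bfa(\pi(y))$. The Cauchy--Schwarz inequality gives in the same way a form $P_2$ for the line through $\bfs(y)$, and a form $Q$ for $\bfb(\pi(y))$. Put $P(\bff):=P_1(\bfa)P_2(\bfs)$.
\end{proof}

Near a nondegenerate critical point of a function $\varphi$ with critical value $c$, there are Morse coordinates in which $\varphi=c-|x_-|^2+|x_+|^2$. A small closed disc around the origin in $\{x_+=0\}$ is called a \emph{descending disc}.

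\begin{lemma}\label{L:laplace}
Let $\varphi:=\psi_{\eta,\chi}$, where $\chi$ is as in Lemma \ref{L:peak} and $(\eta,\chi)$ satisfies the conclusion of Lemma \ref{L:generic}, \textup{(ii)}. Let $E_1,\dots,E_l$ be oriented descending discs at distinct critical points $y_1,\dots,y_l$ of index $n$, all with value $c$. Suppose that an admissible cycle with vanishing moments has the form $\sum_in_iE_i+S''$, where $\sup_{|S''|}\varphi<c$. Then all the $n_i$ are zero.
\end{lemma}

\begin{proof}
It suffices to treat $n_1$. Choose $P$ and $Q$ for the point $y_1$ by Lemma \ref{L:peak}, and choose $\theta\in\Theta$ with $\theta(y_1)\neq0$. Write $\lceil\eta j\rceil=\eta j+\epsilon_j$, and put
\[
\omega_j:=P(\bff)^j\,Q(\bfb)^{\lceil\eta j\rceil}\,\theta.
\]
The first component of $\bfb$ is $1$ and $\lceil\eta j\rceil\leq j$. So $\omega_j$ is one of the forms in \eqref{E:moments}, and its integral over the cycle vanishes for infinitely many $j$.

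We have $|P(\bff)|\,|Q(\bfb)|^\eta\leq e^\varphi$, with equality at $y_1$. Equality at $y_i$ for some $i\neq1$ would give $\pi(y_i)=\pi(y_1)$ and $\bff(y_i)\in S^1\cdot\bff(y_1)$, which is excluded. Thus $|P(\bff)|\,|Q(\bfb)|^\eta<e^c$ on $|S''|$ and on the discs, except at $y_1$. Only finitely many simplices contribute to the integral, and $0\leq\epsilon_j<1$. Hence the contribution from outside a neighborhood of $y_1$ in $E_1$ is $O(e^{jc_1})$ for some $c_1<c$.

Near $y_1$, put $H:=\log P(\bff)+\eta\log Q(\bfb)$, so that $\omega_j=e^{jH}Q(\bfb)^{\epsilon_j}\theta$. We have $\RE H\leq\varphi$, with equality at the critical point $y_1$. Since $H$ is holomorphic, it follows that $dH(y_1)=0$. In the Morse coordinate $x\in\mbR^n$ on $E_1$, we get
\[
H=H(y_1)+H_2(x)+O(|x|^3),\qquad\RE H\leq c-|x|^2,
\]
where $H_2$ is a complex-valued quadratic form with negative definite real part.

The Hessian of $\RE H$ at $y_1$ changes sign when a tangent vector is multiplied by $\sqrt{-1}$. So $T_{y_1}E_1$ contains no complex line, and it spans $T_{y_1}Y$ over $\mbC$. Therefore $\theta|_{E_1}=\vartheta(x)\,dx$ with $\vartheta(0)\neq0$. Rescaling $x$ by $j^{-1/2}$ and using dominated convergence, we obtain
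\[
j^{n/2}\,e^{-jH(y_1)}\,Q(\bfb)(y_1)^{-\epsilon_j}\int_{\sum n_iE_i+S''}\omega_j\ \longrightarrow\ n_1\,\vartheta(0)\int_{\mbR^n}e^{H_2(x)}dx.
\]
The Gaussian integral is nonzero, so $n_1=0$.
\end{proof}

\subsection{Proof of the descent theorem}

\begin{proof}[Proof of Theorem \ref{T:descent}]
\emph{Step 1: a minimax value.} By admissibility, we can choose a small $\chi$ satisfying Lemmas \ref{L:generic} and \ref{L:peak}, and an interval $I=(\frac12,\eta_1)$ with $\eta_1<1$, such that
\[
\sup_{|S|}\psi_{\eta,\chi}<t_1:=t_0-\max|\chi|\qquad(\eta\in I).
\]
For $\eta\in I$ and any $t$, we have $\{\psi_{\eta,\chi}<t-\max|\chi|\}\subseteq Y_t$. Define
\[
c(\eta):=\inf_{S'}\ \sup_{|S'|}\psi_{\eta,\chi}<t_1,
\]
where $S'$ runs over the cycles equivalent to $S$ in $Y_{t_0}$. If $c(\eta)=-\infty$ for some $\eta\in I$, the theorem follows. We assume that $c(\eta)$ is finite on $I$ and derive a contradiction.

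\emph{Step 2: compactness in the base.} Since $u\geq0$, the function $c(\eta)$ is nondecreasing, and so it is differentiable almost everywhere. Fix a point $\eta\in I$ of differentiability which satisfies Lemma \ref{L:generic}, (ii). Put $\varphi:=\psi_{\eta,\chi}$ and $c:=c(\eta)$, and fix a number $\lambda$ larger than the derivative at $\eta$. Let $\delta$ be given by Lemma \ref{L:generic}, (i), for the compact set $K:=\{u\leq\lambda+1\}\subseteq M$. Choose $\epsilon>0$ so small that
\[
c(\eta+\epsilon)<c+\lambda\epsilon<t_1,\qquad(\lambda+1)\epsilon\leq\delta.
\]
There is a cycle $S'$, equivalent to $S$ in $Y_{t_0}$, on which $\varphi+\epsilon u<c+\lambda\epsilon$. This inequality shows that the compact set $K_0:=|S'|\cap\{\varphi\geq c-\epsilon\}$ lies over $K$.

\emph{Step 3: compactness in the covering.} For $y\in Y\setminus Z$, let $\varrho(y)\in[0,\infty]$ be the infimum of $\int_\gamma\|d\varphi\|\,ds$ over the paths in $Y\setminus Z$ from $K_0$ to $y$. This function is continuous. Consider the open set
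\[
O:=\{\varphi+\varrho<c+\lambda\epsilon\}\cup\{\varphi<c-\epsilon\}.
\]
It satisfies $|S'|\subseteq O\subseteq\{\varphi<t_1\}\subseteq Y_{t_0}$. On $O\cap\{\varphi\geq c-\epsilon\}$ we have $\varrho<\delta$, so this set lies within distance $1$ of $K_0$. It is therefore relatively compact in $Y\setminus Z$, and it contains only finitely many critical points of $\varphi$.

Let $\beta$ be a smooth function which vanishes on $(-\infty,c-\epsilon]$ and is positive elsewhere. Consider the flow of $-\beta(\varphi)\,\mr{grad}\,\varphi$. Along a trajectory, the decrease of $\varphi$ equals $\int\|d\varphi\|\,ds$, so $\varphi+\varrho$ does not increase. Hence every trajectory starting in $O$ remains in a compact subset of $O$ for all positive times.

\emph{Step 4: the contradiction.} Let $c_0$ be the infimum of $\sup\varphi$ over the cycles equivalent to $S'$ in $O$. Then $c_0\geq c$. Choose such a cycle $S_0$ for which $\varphi|_O$ has no critical value in $(c_0,\sup_{|S_0|}\varphi]$. Put $O^-:=O\cap\{\varphi<c_0\}$. All but finitely many simplices of $S_0$ lie in $O^-$, so $S_0$ has a class in $H_n(O,O^-;\mbZ)$.

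Let $y_1,\dots,y_l$ be the critical points in $O$ with value $c_0$; there may be none. Let $U_i\subseteq O$ be disjoint open balls around them in Morse coordinates. Choose smaller balls $U_i'$ such that a trajectory which meets $U_i'$ can leave $U_i$ only after entering $O^-$. Every trajectory starting on $|S_0|$ either enters $O^-$ or accumulates at some $y_i$. The set $|S_0|\cap\{\varphi\geq c_0\}$ is compact, so after a finite time the flow carries $|S_0|$ into $O^-\cup\bigcup_iU_i$.

By excision, the class of $S_0$ thus comes from $\bigoplus_iH_n(U_i,U_i\cap O^-;\mbZ)$. The $i$-th summand is generated by a descending disc $E_i$ if $y_i$ has index $n$, and is zero otherwise. Hence $S_0$ is equivalent in $O$ to a cycle $\sum_in_iE_i+S''$ with $|S''|\subseteq O^-$. Since $\varphi\to-\infty$ at infinity on $|S''|$, we have $\sup_{|S''|}\varphi<c_0$. Lemma \ref{L:laplace} shows that every $n_i$ is zero. This contradicts the definition of $c_0$.
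\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraicity of correspondences}\label{S:alg}

We return to the notation of \S\,\ref{SS:corr}. Throughout this section, $S$ is a topological correspondence which satisfies condition (a) of Theorem \ref{ThB}, and $Y$ is the union of the finitely many components of $\mcI$ that it meets. We construct a combination of Hecke correspondences in $Y$ which is homologous to $S$.

\subsection{The Killing pairing}\label{SS:killing}

The formula
\[
\Phi(z,w,h)(\xi_1\otimes\xi_2):=\kappa(h\xi_1,\xi_2)\qquad(\xi_1\in\mcN_1|_z,\ \xi_2\in\mcN_2|_w)
\]
defines a holomorphic section $\Phi$ of $\pi^*(\mcN_1\boxtimes\mcN_2)^\vee$ on $\mcI$. We measure it by a Hermitian metric pulled back from $M$, and we denote its zero set by $Z$.

By (O2), $M$ is covered by relatively compact coordinate bidiscs $U_1\times U_2$ with the following property. There are flat trivializations near $\overline U_i$ in which the $B$-reductions are embeddings $\mr{dev}_i:U_i\to G/B$. We call these \emph{small bidiscs}.

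The sheets over a small bidisc are indexed by $h\in G$. For $A\in\mr{End}(\mfg)$, put $\Phi_A(\xi_1\otimes\xi_2):=\kappa(A\xi_1,\xi_2)$. Then $\Phi=\Phi_{\mr{Ad}(h)}$ on the sheet $h$. The section $\Phi_A$ is linear in $A$, and
\begin{equation}\label{E:lower}
\Phi_A\not\equiv0\ \text{ for }A\neq0,\qquad\|\mr{Ad}(h)\|\geq1\ \text{ for }h\in G.
\end{equation}
The first statement follows from Lemma \ref{L:N}, (ii). The second holds for any operator norm, because $\det\mr{Ad}(h)=1$.

The orthogonal complement of $\mfn$ is $\mr{Lie}(B)$, and the nilpotent elements of $\mr{Lie}(B)$ lie in $\mfn$. So $\Phi$ vanishes exactly where $h$ preserves the $B$-reductions. On the sheet $h$, this says
\[
Z=\{(z,w)\mid h\cdot\mr{dev}_1(z)=\mr{dev}_2(w)\}.
\]
In particular, $Z$ meets each horizontal or vertical disc of a sheet at most once. Two germs of smooth curves in $G/B$ either coincide or meet in an isolated point. Hence $Z$ is a disjoint union of isolated points and of connected smooth curves $Z_\alpha$. On each $Z_\alpha$, the maps $p_1$ and $p_2$ are locally biholomorphic and $h$ is an isomorphism of opers. Every Hecke correspondence is one of the $Z_\alpha$, so distinct Hecke correspondences are disjoint.

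\subsection{Application of the descent theorem}

\begin{prop}\label{P:descent}
There are a function $\psi:Y\to[-\infty,\infty)$ and proper cycles $S_1,S_2,\dots$ with the following properties, where $Y_t:=\{\psi<t\}$.
\begin{itemize}
\item[(i)] The function $e^\psi$ is continuous. For some $l\geq1$, it is bounded above and below by positive multiples of $\|\Phi\|^l$ over each compact subset of $M$.
\item[(ii)] The cycle $S_1$ is equivalent to $S$ in $Y$. For each $\nu$, we have $|S_\nu|\subseteq Y_{-\nu}$, and $S_{\nu+1}$ is equivalent to $S_\nu$ in $Y_{-\nu}$.
\end{itemize}
\end{prop}

\begin{proof}
We construct data as in \S\,\ref{SS:setting}. Let $L_i$ be a very ample line bundle on $X_i$, with a basis of sections $\bfa_i$. Let $\bfb_i$ be a proper algebraic map from $X_i^*$ to an affine space, with first component $1$ and with poles of order at most $e$. Put $L:=L_1\boxtimes L_2$, $\bfa:=\bfa_1\otimes\bfa_2$ and $\bfb:=\bfb_1\otimes\bfb_2$.

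By Lemma \ref{L:N}, (i), there is $l\geq1$ such that both bundles $\mcN_i^{\otimes l}\otimes L_i^{-1}(-(e+1)D_i)$ are globally generated. Let $\bfs$ consist of the sections $\Phi^{\otimes l}(\sigma_1\otimes\sigma_2)$ of $\pi^*L^{-1}$, where $\sigma_1$ and $\sigma_2$ run through bases of global sections of these bundles. Let $\bff$ and $\psi$ be as in \S\,\ref{SS:setting}. Global generation gives (i).

The branches of $\bff$ depend linearly on $\mr{Ad}(h)^{\otimes l}$, so (H1) holds. None of them vanishes identically, by \eqref{E:lower}. Suppose that the branches on the sheets $h$ and $h'$ differ by a constant factor. Then so do $\Phi_{\mr{Ad}(h)}^{\otimes l}$ and $\Phi_{\mr{Ad}(h')}^{\otimes l}$, and hence so do $\Phi_{\mr{Ad}(h)}$ and $\Phi_{\mr{Ad}(h')}$. By \eqref{E:lower}, $\mr{Ad}(h^{-1}h')$ is a scalar. Since $G$ is of adjoint type, $h=h'$. This proves (H2).

Triangulate $S$. Its ends are holomorphic curves, and $\|\bff\otimes\bfb\|$ tends to zero along them by \eqref{E:decay}. So $S$ is admissible.

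Choose $k\geq1$ such that both bundles $\Omega_{X_i}\otimes\mcN_i^{\otimes k}$ are globally generated, and such that infinitely many of the integers in condition (a) have the form $lj+k$. Let $\Theta$ consist of the $2$-forms $\Phi^{\otimes k}(\alpha_1\otimes\alpha_2)$, where the $\alpha_i$ are global sections of these bundles. These forms have no common zero outside $Z$.

Let $P$ and $Q$ be homogeneous of degree $j$, and let $\theta\in\Theta$. The zeros of the $\sigma_i$ cancel the poles of $\bfb_i$. So $P(\bff)Q(\bfb)\theta$ is a linear combination of forms $\langle\alpha_1',\alpha_2'\rangle$ with $\alpha_i'\in H^0(X_i,\Omega_{X_i}\otimes\mcN_i^{\otimes(lj+k)})$. By \eqref{E:Nj} and Lemma \ref{L:periods}, (i), the cycle $S$ has vanishing moments. Now (ii) follows by applying Theorem \ref{T:descent} repeatedly.
\end{proof}

\subsection{The limit cycle}

From now on in this section, we consider only the part of $Z$ lying in $Y$. Let $\Delta$ be a finite $2$-chain in $Y$ whose boundary avoids $Z$. Its boundary then avoids $Y_{-\nu}$ for large $\nu$. By Proposition \ref{P:descent}, (ii), the intersection number $\Delta\cdot S_\nu$ is the same for all $\nu$ with this property. It defines a homomorphism
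\[
H_2(Y,Y\setminus Z;\mbZ)\longrightarrow\mbZ.
\]
By duality, the source is $H^2_c(Z;\mbZ)$. It is free abelian, with one generator for each curve $Z_\alpha$, represented by a small transversal holomorphic disc. Let $n_\alpha$ be the image of this generator, and put
\[
T:=\sum_\alpha n_\alpha Z_\alpha.
\]
This is a locally finite cycle, and by construction
\begin{equation}\label{E:limit}
\Delta\cdot T=\Delta\cdot S_\nu\qquad\text{whenever }|\partial\Delta|\cap Y_{-\nu}=\emptyset.
\end{equation}

\begin{lemma}\label{L:proper}
The cycle $T$ is proper.
\end{lemma}

\begin{proof}
Let $\{|z|<4,\ |w|<4\}$ be a small bidisc. It suffices to show that only finitely many sheets over it contain a point of $|T|$ with $|z|,|w|<1$. Suppose the contrary. Each $|S_\nu|$ meets only finitely many sheets, so for every $\nu$ there is such a sheet $h_\nu$ which is disjoint from $|S_\nu|$. After passing to a subsequence, $\mr{Ad}(h_\nu)/\|\mr{Ad}(h_\nu)\|$ converges to some $A\neq0$.

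Since $\Phi_A\not\equiv0$, there is $R_1\in(1,2)$ such that $\Phi_A$ does not vanish identically on any vertical disc with $|z|=R_1$, or on any horizontal disc with $|w|=R_1$. A bidisc contains no compact curve. So the sheet $h_\nu$ contains a point $(z_\nu,w_\nu)\in|T|$ with $\max(|z_\nu|,|w_\nu|)=R_1$. By symmetry, we may assume along a subsequence that $|z_\nu|=R_1$ and $z_\nu\to z_\infty$.

Choose $R_2\in(2,3)$ such that $\Phi_A(z_\infty,w)\neq0$ for $|w|=R_2$. Let $\Delta_\nu$ be the disc $\{z_\nu\}\times\{|w|\leq R_2\}$ in the sheet $h_\nu$. By \eqref{E:lower}, $\|\Phi\|$ has a positive lower bound on $\partial\Delta_\nu$ which is uniform for large $\nu$. Thus \eqref{E:limit} gives $\Delta_\nu\cdot T=\Delta_\nu\cdot S_\nu=0$ for large $\nu$. But $\Delta_\nu$ meets $Z$ only at $(z_\nu,w_\nu)$, and it does so transversally. So $\Delta_\nu\cdot T\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:homologous}
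The cycles $S$ and $T$ are homologous.
\end{lemma}

\begin{proof}
Let $\Xi$ be a test cycle, which we may assume to lie in $Y$. We shall cut it into pieces to which \eqref{E:limit} applies with a single value of $\nu$.

Fix a complete Riemannian metric on $M$ and a compact neighborhood $K$ of $\pi(|\Xi|)$. Choose $\epsilon>0$ such that every ball of radius at most $5\epsilon$ with center in $K$ is convex and lies in a small bidisc. Take a sufficiently fine triangulation of $M$, with simplices of diameter less than $\epsilon$, and lift it to $Y$. We may assume that $\Xi$ is simplicial and lies over finitely many simplices in $K$.

Move each vertex of $\Xi$ to a point of the closed $\epsilon$-ball around it at which $\|\Phi\|$ is maximal. We claim that there is $c>0$ with the following property. For every edge $[o,o']$, the new endpoints can be joined, inside the $3\epsilon$-ball around $o$, by a path on which $\|\Phi\|\geq c$.

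It is enough to consider the edges over a single edge of $M$. By \eqref{E:lower} and linearity, it is then enough to prove the claim uniformly for the sections $\Phi_A$ with $\|A\|=1$. By compactness, the maximum of $\|\Phi_A\|$ on each of the two $\epsilon$-balls is at least some $c_1>0$. Consider the triples $(A,x,x')$, where $\|A\|=1$, the points $x$ and $x'$ lie in these two balls, and $\|\Phi_A\|\geq c_1$ at both points. They form a compact set. The zero set of $\Phi_A$ does not disconnect a ball, so for each triple some path in the $3\epsilon$-ball joins $x$ to $x'$ and avoids the zeros of $\Phi_A$. The same path, slightly prolonged, gives a uniform lower bound for all nearby triples. The claim follows by compactness.

For each triangle of $\Xi$, fill the loop formed by its three new edges by a disc $\Delta$ in the $5\epsilon$-ball around one of its vertices. Since the balls are convex, the resulting test cycle $\sum m_\Delta\Delta$ differs from $\Xi$ by the boundary of a locally finite chain over a compact set. By the claim and Proposition \ref{P:descent}, (i), there is $\nu$ such that every $\partial\Delta$ avoids $Y_{-\nu}$. Therefore
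\[
\Xi\cdot S=\Xi\cdot S_\nu=\sum m_\Delta\,(\Delta\cdot S_\nu)=\sum m_\Delta\,(\Delta\cdot T)=\Xi\cdot T.
\]
The sums are finite because $S_\nu$ and $T$ are proper.
\end{proof}

\subsection{Behavior at the cusps}

If there are no marked points, Lemma \ref{L:proper} already shows that $|T|$ is compact. In general we need the following argument. Its last step uses a Margulis function, as in \cite{EMM}.

\begin{lemma}\label{L:finite}
The cycle $T$ is a finite $\mbZ$-linear combination of Hecke correspondences.
\end{lemma}

\begin{proof}
Put $C:=|T|$. We first show that the local biholomorphism $p_1:C\to X_1^*$ has the path lifting property. Suppose that a path $\gamma:[0,1]\to X_1^*$ has a lift $\widetilde\gamma$ over $[0,1)$ which does not extend to $[0,1]$. Then $\widetilde\gamma(t)$ has no cluster point in $C$ as $t\to1$. Since $C$ is proper over $M$, the path $p_2\circ\widetilde\gamma$ tends to a marked point of $X_2$.

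Let $x$ be a coordinate at this point as in (O3), and write $x=e^{2\pi\sqrt{-1}\tau}$. Let $z$ be a projective coordinate centered at $\gamma(1)$. The two projective structures agree on $C$. So along the tail of $\widetilde\gamma$, the curve $C$ is given by $z=\ell(\tau)$, where $\ell$ is a M\"obius transformation with $\ell(\infty)=0$.

For large $R$, the map $\tau\mapsto(\ell(\tau),e^{2\pi\sqrt{-1}\tau})$ sends the whole half-plane $\{\IM\tau\geq R\}$ into $M$. Lift it to $Y$ through the tail of $\widetilde\gamma$. By the identity theorem, the image of the lift lies in $C$. The points $\tau=k+\sqrt{-1}R$, for $k=1,2,\dots$, lie over a compact subset of $M$, so their images have a cluster point in $C$. Along these points, the slope $dx/dz=2\pi\sqrt{-1}\,x/\ell'(\tau)$ tends to infinity. This is impossible, because $p_1$ is locally biholomorphic at the cluster point.

Thus $p_1$ is a covering map, and by symmetry so is $p_2$. Both are therefore local isometries for the complete hyperbolic metric of $C$. It remains to show that $C$ has finite area.

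Let $f_i$ be a positive smooth function on $X_i^*$ which equals $(\IM\tau_i)^{1/2}$ near each puncture, where $\tau_i$ is the cusp coordinate. Near the punctures, its hyperbolic Laplacian is $-f_i/4$. The function $f:=f_1\circ p_1+f_2\circ p_2$ is proper on $C$, and it satisfies $\mr{Lap}(f)\leq c-f/4$ for some constant $c>0$. For a regular value $R$, Green's formula gives
\[
0\leq\int_{\{f\leq R\}}\mr{Lap}(f)\leq\int_{\{f\leq R\}}(c-f/4).
\]
Hence the area of $\{4c+4\leq f\leq R\}$ is at most $c$ times the area of the compact set $\{f\leq4c+4\}$. Letting $R\to\infty$, we see that $C$ has finite area. So it has finitely many components, and each is a finite covering of both $X_1^*$ and $X_2^*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems}\label{S:proofs}

In this last section, we show that the Hecke correspondences are mutually orthogonal for an intersection form, and we compute their self-intersections. Theorems \ref{ThA} and \ref{ThB} then follow from \S\,\ref{S:alg}.

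\subsection{The intersection form}

Choose a Morse function on $X_2^*$ which equals $\log\IM\tau_2$ near each puncture. Its gradient flow for the hyperbolic metric acts on the second factor of $M$ and lifts to $\mcI$. Let $\Psi$ be the lifted flow at a time $\epsilon\in(0,1]$. Near a puncture, it multiplies $\IM\tau_2$ by $e^\epsilon$.

\begin{lemma}\label{L:form}
\textup{(i)} For topological correspondences $S$ and $S'$, the intersection number $[S,S']:=S\cdot\Psi(S')$ is well defined, and it depends only on their homology classes.

\textup{(ii)} Let $C_1,\dots,C_k$ be pairwise disjoint embedded correspondences, on each of which $p_1$ and $p_2$ are orientation-preserving finite unramified coverings. If $\epsilon$ is small, then $[C_\alpha,C_\beta]=0$ for $\alpha\neq\beta$, and $[C_\alpha,C_\alpha]$ is the Euler characteristic $\eul(C_\alpha)$.
\end{lemma}

\begin{proof}
(i) A \emph{corner} is a component of the inverse image in $\mcI$ of a product of two cusp neighborhoods. Its fundamental group is a subgroup of $\mbZ^2$. This subgroup meets $0\times\mbZ$ trivially, since the local monodromy has infinite order.

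Suppose that a corner contains an end of the form \eqref{E:end}. Its fundamental group then contains $(k_1,k_2)$ and is infinite cyclic. So the ratio $k_1:k_2$ is the same for all ends in this corner, and
\[
\zeta:=\tau_2/k_2-\tau_1/k_1
\]
is a single-valued function on the corner. On each end, $\zeta$ is a real constant. On the image of an end under $\Psi$, it has positive imaginary part. Hence $|S|\cap\Psi(|S'|)$ lies in a compact set independent of $\epsilon$, and $[S,S']$ is defined.

Cut off the ends of $\Psi(S')$ at $\IM\tau_1=R$. To each boundary circle, attach the half-cylinder swept out by $\tau_2\mapsto\tau_2+t$ for $t\geq0$. This half-cylinder lies over a compact subset of $M$, and it is properly mapped because $\RE\zeta\to\infty$. We thus obtain a test cycle $\Xi_R$. We have $\IM\zeta>0$ on the half-cylinders and on the discarded ends, so neither meets $|S|$ when $R$ is large. Therefore $[S,S']=S\cdot\Xi_R$ for all large $R$, and this depends only on the homology class of $S$. The same argument with $\Psi^{-1}(S)$ treats the second variable.

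(ii) By the proof of (i), all intersection points lie in a fixed compact set. On that set, distinct $C_\alpha$ remain disjoint when $\epsilon$ is small. Each $C_\alpha$ is locally the graph of an orientation-preserving diffeomorphism. So it meets $\Psi(C_\alpha)$ exactly over the zeros of the gradient field, and the local intersection number is the index of the zero. By the Poincar\'e--Hopf theorem, the total is $\deg(p_2|_{C_\alpha})\,\eul(X_2^*)=\eul(C_\alpha)$.
\end{proof}

\subsection{The Lefschetz theorem}

\begin{thm}[cf.\ Theorem \ref{ThB}]\label{T:lefschetz}
For a topological correspondence $S$, conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{ThB} are equivalent. The combination in \textup{(c)} is unique, and it is supported on the components of $\mcI$ which meet $S$.
\end{thm}

\begin{proof}
Lemmas \ref{L:homologous} and \ref{L:finite} show that (a) implies (c), with the asserted support. Lemma \ref{L:periods}, (ii), shows that (c) implies (b), and (b) clearly implies (a). Distinct Hecke correspondences are disjoint and have negative Euler characteristic. By Lemma \ref{L:form}, they are linearly independent modulo homology. This gives the uniqueness.
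\end{proof}

\begin{cor}\label{C:arith}
Let $\msE\in\Op(\msX,G)$. Consider the group of homology classes of topological correspondences from $\msE$ to itself which preserve every $F(\msE,W)$. It has infinite rank if and only if the Fuchsian group of $X^*$ is arithmetic and $\msE$ is induced from the uniformizing $\PSL_2$-oper by the principal homomorphism $\PSL_2\to G$.
\end{cor}

\begin{proof}
By Theorem \ref{T:lefschetz}, the group is free abelian on the Hecke correspondences. Write $X^*=\mbH/\Gamma$, and let $H\subseteq\PSL_2(\mbR)$ be the stabilizer of the pull-back of $\msE$ to $\mbH$. The Hecke correspondences are indexed by the double cosets $\Gamma\gamma\Gamma$ such that $\gamma\in H$ commensurates $\Gamma$.

The group $H$ is closed and contains the lattice $\Gamma$, so it is either discrete or equal to $\PSL_2(\mbR)$. In the first case, $[H:\Gamma]$ is finite. By (O3), the second case occurs exactly when all the $v_k$ vanish in the standard coordinate of $\mbH$, that is, when $\msE$ is induced from the uniformizing oper. In that case we apply Margulis' theorem that a lattice has infinite index in its commensurator if and only if it is arithmetic (cf.\ \cite[Chap.\,IX]{Mar}).
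\end{proof}

\subsection{The Torelli theorem}

Let $m:X_1^*\to X_2^*$ be an orientation-preserving homeomorphism which identifies the monodromy maps. We fix an isomorphism over $X_1^*$ between the flat $G$-bundles underlying $\msE_1$ and $m^*\msE_2$, and we write $m_*$ for the induced maps on parabolic cohomology. An isomorphism $(\msX_1,\msE_1)\to(\msX_2,\msE_2)$ is a biholomorphic map $\phi:X_1\to X_2$ with $\phi(D_1)=D_2$, together with an isomorphism of opers $\msE_1\cong\phi^*\msE_2$.

\begin{thm}[cf.\ Theorem \ref{ThA}]\label{T:torelli}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $m_*F(\msE_1,W^{(j)})=F(\msE_2,W^{(j)})$ for infinitely many $j$;
\item[(ii)] there are an isomorphism $\phi:(\msX_1,\msE_1)\to(\msX_2,\msE_2)$ and a sign $\varepsilon\in\{\pm1\}$ such that $m_*=\varepsilon\phi_*$ on $H^1_P(\msE_1,W)$ for every $W$.
\end{itemize}
Suppose that they hold. If there are no marked points, one can take $\varepsilon=1$. If the monodromy map is injective, one can take $\phi$ isotopic to $m$.
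\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i). After an isotopy, $m$ is a diffeomorphism which is given by $\tau_2=\tau_1$ near the punctures. Its graph, with the chosen flat isomorphism, is a topological correspondence $S$ with $S_*=m_*$. It lies in a single component $Y$ of $\mcI$.

By Theorem \ref{T:lefschetz}, $S$ is homologous to $T=\sum_\alpha n_\alpha C_\alpha$, where the $C_\alpha\subseteq Y$ are distinct Hecke correspondences and $n_\alpha\neq0$. Lemma \ref{L:form} gives
\[
\eul(X_2^*)=[S,S]=[T,T]=\sum_\alpha n_\alpha^2\,\deg(p_2|_{C_\alpha})\,\eul(X_2^*).
\]
Since $\eul(X_2^*)\neq0$, we get $T=\varepsilon C$ for a single Hecke correspondence $C$, with $\varepsilon=\pm1$ and $\deg(p_2|_C)=1$. As $\eul(X_1^*)=\eul(X_2^*)$, we also have $\deg(p_1|_C)=1$. Thus $C$ is the graph of a biholomorphic map $\phi:X_1^*\to X_2^*$ which identifies the opers. It extends across the marked points, and it is an isomorphism of pairs by (O3). Homologous correspondences act in the same way, so $m_*=\varepsilon\phi_*$.

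If there are no marked points, then $\pi^{-1}(\{z\}\times X_2)$ is a test cycle. Intersecting it with $S$ and with $T$ gives $\varepsilon=1$.

Finally, suppose that the monodromy map is injective. The subgroup $\pi_1(Y)$ of $\Gamma_1\times\Gamma_2$ contains the graph of the isomorphism induced by $m$. It meets $1\times\Gamma_2$ in the kernel of the monodromy, which is trivial. So it equals that graph. Since $C\subseteq Y$, the maps $\phi$ and $m$ induce the same isomorphism $\Gamma_1\to\Gamma_2$ up to conjugation. They are therefore homotopic, and hence isotopic (cf.\ \cite[Chap.\,1]{FM}).
\end{proof}

We now specialize to the situation of \cite[Conjecture 6.10]{Wak}.

\begin{cor}\label{C:conj}
Let $\msE_i\in\Op(\msX_i,\PSL_2)$ for $i=1,2$. Suppose that they have the same monodromy map $\mu:\Gamma\to\PSL_2(\mbR)$, where the fundamental groups are identified by an orientation-preserving homeomorphism $m$.
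\begin{itemize}
\item[(i)] If their Eichler--Shimura Hodge structures on $H^1_P(\Gamma,V_{2j})$ coincide for infinitely many $j$, then $(\msX_1,\msE_1)$ and $(\msX_2,\msE_2)$ are isomorphic. In particular, $X_1$ is biholomorphic to $X_2$.
\item[(ii)] Conversely, if $m$ is isotopic to a biholomorphic map, then the polarized Hodge structures coincide for every $j$.
\end{itemize}
\end{cor}

\begin{proof}
Assertion (i) follows from Theorem \ref{T:torelli} and the last paragraph of \S\,\ref{SS:par}. In (ii), we have two opers on the same pointed Riemann surface with the same monodromy. They coincide by \cite[Proposition 5.3]{Wak}.
\end{proof}

\begin{rema}[Non-injective monodromy]\label{R:schottky}
Let $\msE$ be the oper of a Schottky uniformization of a closed surface of genus at least two. Take simple closed curves $a$ and $b$ in the kernel of the monodromy, with nonzero geometric intersection number. The Dehn twists along them preserve the monodromy. They act on $H^1(\Gamma,W)$ by the Picard--Lefschetz formula for the cycles $a\otimes v$ and $b\otimes v$, respectively.

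The lifts of $a$ and $b$ to the Schottky covering are closed curves in a planar domain. So the cycles supported on $a$ have zero intersection with those supported on $b$, and the two actions commute. The commutator $m$ of the twists therefore acts trivially on every $H^1(\Gamma,W)$. It is a nontrivial element of the Torelli group, so it is not isotopic to a biholomorphic map. Thus injectivity is needed in the last assertion of Theorem \ref{T:torelli}.
\end{rema}

\begin{rema}[A single weight, and the role of the marking]\label{R:torus}
Let $\mu$ be the Fuchsian representation of the square once-punctured torus. Its automorphism $\sigma$ of order four exchanges the two standard curves $a$ and $b$. Grafting with weight $2\pi$ along $a$ or $b$ (cf.\ \cite{Gol}) gives opers $\msE_a$ and $\msE_b$ with monodromy $\mu$, and $\sigma$ carries one to the other. They are different as marked structures, because the grafting curve can be read off from the inverse image of $\mbP^1(\mbR)$ under the developing map.

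The automorphism $\sigma$ acts by $-1$ on the tangent space of Teichm\"uller space, hence on $H^1_P(\Gamma,V_2)$. So $F(\msE_a,V_2)=F(\msE_b,V_2)$, and the weight $j=1$ does not determine the marked structure. On the other hand, Theorem \ref{T:torelli} shows that $F(\msE_a,V_{2j})\neq F(\msE_b,V_{2j})$ for all large $j$, although the two Riemann surfaces are biholomorphic. The converse implication in \cite[Conjecture 6.10]{Wak} must therefore be read with markings, as in Corollary \ref{C:conj}, (ii).
\end{rema}

\begin{thebibliography}{EMM}

\bibitem[AF]{AF} A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, \emph{Ann. of Math.} {\bf 69} (1959), 713--717.

\bibitem[BG]{BG} S. Baba and S. Gupta, Holonomy map fibers of $\mbC\mr P^1$-structures in moduli space, \emph{J. Topol.} {\bf 8} (2015), 691--710.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, Opers, arXiv:math/0501398.

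\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem[DW]{DW} P. Dimakis and R. Wentworth, Discreteness of real $\mr{SL}_n$-opers, arXiv:2610.07453.

\bibitem[DM]{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} {\bf 84} (1996), 497--540.

\bibitem[DK]{DK} J. J. Duistermaat and W. van der Kallen, Constant terms in powers of a Laurent polynomial, \emph{Indag. Math.} {\bf 9} (1998), 221--231.

\bibitem[Eic]{Eic} M. Eichler, Eine Verallgemeinerung der Abelschen Integrale, \emph{Math. Z.} {\bf 67} (1957), 267--298.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, \emph{Ann. of Math.} {\bf 147} (1998), 93--141.

\bibitem[EFK]{EFK} P. Etingof, E. Frenkel and D. Kazhdan, Hecke operators and analytic Langlands correspondence for curves over local fields, \emph{Duke Math. J.} {\bf 172} (2023), 2015--2071.

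\bibitem[Fal]{Fal} G. Faltings, Real projective structures on Riemann surfaces, \emph{Compositio Math.} {\bf 48} (1983), 223--269.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Gol]{Gol} W. M. Goldman, Projective structures with Fuchsian holonomy, \emph{J. Differential Geom.} {\bf 25} (1987), 297--326.

\bibitem[KOS]{KOS} K. Kurdyka, P. Orro and S. Simon, Semialgebraic Sard theorem for generalized critical values, \emph{J. Differential Geom.} {\bf 56} (2000), 67--92.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[NS]{NS} S. Nag and D. Sullivan, Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, \emph{Osaka J. Math.} {\bf 32} (1995), 1--34.

\bibitem[Pha]{Pha} F. Pham, Vanishing homologies and the $n$ variable saddlepoint method, \emph{Proc. Sympos. Pure Math.} {\bf 40}, Part 2 (1983), 319--333.

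\bibitem[Shi]{Shi} G. Shimura, Sur les int\'egrales attach\'ees aux formes automorphes, \emph{J. Math. Soc. Japan} {\bf 11} (1959), 291--311.

\bibitem[Str]{Str} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} {\bf 160} (1988), 19--64.

\bibitem[Wak]{Wak} Y. Wakabayashi, Opers with real monodromy and Eichler--Shimura isomorphism, arXiv:2309.12203.

\end{thebibliography}

\end{document}
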